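\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[a4paper,top=24mm,bottom=24mm,left=26mm,right=26mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks

\begin{document}
\baselineskip 15pt
\parskip 6pt

\title[Torus links and singlet characters]{Torus Links $T_{2s,2t}$ and Singlet Characters: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Hikami and Sugimoto found the singlet character of the logarithmic
  $(s,t)$ VOA in the tail of the colored Jones polynomial of the torus
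  link $T_{2s,2t}$.
  We prove their theorem by a single count, which also gives the error
  term exactly.
  The same count shows that the Kashaev invariant is a radial limit of
  the character, without evaluating either side.
\end{abstract}

\maketitle

\section{Introduction}

The $N$-colored Jones polynomial of a link is tied to $q$-series in two
ways.
For many links its lowest coefficients stabilize as $N$ grows, and the
resulting series is called the tail~\cite{DL}.
At $q=\zeta_N=\E^{2\pi\I/N}$ it becomes the Kashaev
invariant~\cite{Kas,MM}, which for the torus knots and the links
$T_{2,2t}$ is a boundary value of an Eichler integral~\cite{HK,Hik}.

The series obtained in this way are often characters of vertex operator
algebras.
The tail of $T_{2,2t}$ gives the singlet $(1,t)$-log VOA~\cite{BM}, and
Kanade~\cite{Kan} extended this to the $\mathfrak{sl}_r$ invariants of
$T_{c,ct}$.
For the links $T_{2s,2t}$, Hikami and Sugimoto~\cite{HS} showed that both
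procedures lead to the singlet character of the $(s,t)$-log VOA
of~\cite{FGST}.
Their tail theorem~\cite[Theorem~5.2]{HS} is proved by way of characters
of irreducible Virasoro modules.
Their theorem on the Kashaev invariant~\cite[Theorem~5.1]{HS} rests on a
separate computation with Bernoulli polynomials.

This note derives both from one observation.
The colored Jones polynomial, the minimal model character and the singlet
character are, up to simple factors, sums of the same sequence
$(a_r)_{r\in\Z}$, with the weights $\max(N,|r|)-|r|$, $1$ and $|r|$.
The tail theorem holds because $\max(N,|r|)=N$ for $|r|\leq N$.
The theorem on the Kashaev invariant holds because $\max(N,|r|)$ is the
mean of $|r+N|$ and $|r-N|$.

Section~\ref{sec:Jones} recalls the polynomials.
Section~\ref{sec:VOA} recalls the characters and proves the tail theorem,
which is the main statement.
Section~\ref{sec:Kashaev} treats the Kashaev invariant.
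The formulas quoted for the torus knot and for the characters are the ones
from which~\cite{HS} also starts, and no result of~\cite{HS} is used.
The geometric method for computing characters proposed
in~\cite[Section~6]{HS} is a separate subject and is not discussed here.

\section{Colored Jones Polynomials for $T_{2s,2t}$}
\label{sec:Jones}

Fix coprime positive integers $s,t$ and integers $0<n<s$, $0<m<t$.
Write $q^x=\E^{2\pi\I\tau x}$ for $\tau\in\mathbb{H}$, and put
\begin{equation*}
  p=st,\qquad
  \lambda_\pm=nt\pm ms,\qquad
  \kappa=\frac{(nt)^2+(ms)^2}{4st}.
\end{equation*}
The family studied in~\cite{HS} is
\begin{equation}
  \label{def_J}
  \mathcal{J}_N(q)
  =\frac{1}{q^{\frac N2}-q^{-\frac N2}}
  \sum_{c=0}^{N-1}\sum_{r=-c}^{c}b_r,
  \qquad
  b_r=q^{pr^2-\lambda_+r+\frac{mn}{2}}-q^{pr^2+\lambda_-r-\frac{mn}{2}} .
\end{equation}

For $n=m=1$ this is the colored Jones polynomial of $T_{2s,2t}$, for the
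following reason.
Let $V_M$ be the $M$-dimensional irreducible representation of
$\mathcal{U}_q(\mathfrak{sl}_2)$.
By Morton's formula~\cite{Mor,RJ}, the unnormalized invariant of the knot
$T_{s,t}$, framed by the torus and colored by $V_{2c+1}$, is
$(q^{1/2}-q^{-1/2})^{-1}\sum_{r=-c}^{c}b_r$.
The link $T_{2s,2t}$ consists of two parallel copies of this knot, and
$V_N\otimes V_N=\bigoplus_{c=0}^{N-1}V_{2c+1}$.
Summing over $c$ and dividing by the quantum dimension of $V_N$
gives~\eqref{def_J}.
With the writhe correction used in~\cite{HS},
\begin{equation}
  \label{Jones}
  J_N(q;T_{2s,2t})=q^{p(1-N^2)}\mathcal{J}_N(q)
  \qquad (n=m=1).
\end{equation}

\section{log VOA and Tail of the Colored Jones Polynomial}
\label{sec:VOA}

\subsection{Characters}
All the series we need are built from
\begin{equation}
  \label{def_a}
  a_r=a_r(\tau)
  =q^{\frac{(2pr-\lambda_+)^2}{4p}}-q^{\frac{(2pr-\lambda_-)^2}{4p}} .
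\end{equation}
Let $\eta$ be the Dedekind function and $\ch_q=\Tr q^{L_0-c/24}$.
The character of the $(s,t)$ Virasoro minimal model labeled by $(n,m)$ is
$\Phi/\eta$, where $\Phi$ is the theta series
\begin{equation}
  \label{def_Phi}
  \Phi=\Phi_{s,t}^{(n,m)}(\tau)=-\sum_{r\in\Z}a_r .
\end{equation}
The irreducible modules $\mathcal{X}_{n,m}^\pm$ of the $(s,t)$-log VOA
have the characters~\cite{FGST}
\begin{equation}
  \label{triplet}
  \eta(\tau)\ch_q\mathcal{X}_{n,m}^+=\sum_{r\in\Z}r^2a_r,
  \qquad
  \eta(\tau)\ch_q\mathcal{X}_{n,m}^-=\sum_{k\in\Z}k(k+1)\,a_{k+\frac12} .
\end{equation}
The singlet character is that of the charge zero subspace of
$\mathcal{X}_{n,m}^+$.
By~\cite[Section~3]{CCF}, it is given by
\begin{equation}
  \label{def_S}
  S=S(\tau):=\eta(\tau)\ch_q(\mathcal{X}_{n,m}^+)^{h=0}
  =\sum_{r\in\Z}|r|\,a_r .
\end{equation}

\subsection{Characters and the Tail}

\begin{theorem}[{\cite[Theorem~5.2]{HS}}]
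  \label{thm:tail}
  The singlet character is recovered from the tail of $\mathcal{J}_N$ as
  \begin{equation}
    \label{tail}
    \lim_{N\to\infty}
    \left(q^{\kappa-\frac N2}\mathcal{J}_N(q)-N\,\Phi_{s,t}^{(n,m)}(\tau)\right)
    =\eta(\tau)\ch_q(\mathcal{X}_{n,m}^+)^{h=0} .
  \end{equation}
  The convergence is both coefficientwise and locally uniform
  on $\mathbb{H}$.
\end{theorem}

\begin{proof}
  Put $P_N=q^{\kappa-\frac N2}\mathcal{J}_N(q)$.
  Since $\lambda_\pm^2/4p=\kappa\pm mn/2$, we have
  $q^\kappa\sum_{|r|\leq c}b_r=\sum_{|r|\leq c}a_r$.
  A given $r$ occurs in~\eqref{def_J} once for each $c$ with
  $|r|\leq c<N$, so
  \begin{equation}
    \label{key}
    (q^N-1)P_N=\sum_{r\in\Z}\bigl(\max(N,|r|)-|r|\bigr)\,a_r .
  \end{equation}
  By~\eqref{def_Phi} and~\eqref{def_S}, this says
  \begin{equation}
    \label{exact}
    P_N=\frac{N\Phi+S-R_N}{1-q^N},
    \qquad
    R_N=\sum_{|r|>N}(|r|-N)\,a_r .
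  \end{equation}
  In either sense of convergence $Nq^N\to0$, and $R_N\to0$ because it is
  dominated termwise by a remainder of the series $\sum|r|a_r$.
  Hence $P_N-N\Phi\to S$.
\end{proof}

The interchange of the two sums is also the first step in~\cite{HS}.
There the terms $r$ and $-r$ are then paired, rewritten by symmetries of
the conformal weights, converted into Virasoro characters and back, and
compared with a one-sided expansion of $\Phi$.
Keeping the sums over $\Z$ removes all of these steps.

Formula~\eqref{exact} contains more than the limit.
As $|\lambda_\pm|<2p$, every exponent in $R_N$ exceeds $pN^2$, so $P_N$
agrees with $(N\Phi+S)/(1-q^N)$ up to that order.
Note also that the range of $n$ and $m$ served only to interpret $\Phi$
and $S$ as characters.
As statements about series, \eqref{tail} and~\eqref{exact} hold for all
integers $n,m$, and in particular when $s=1$.

\begin{remark}
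  The two limits for $T_{3s,3t}$ stated in~\cite[Remark~5.3]{HS} follow
  in the same way.
  The weight in~\eqref{key} is the multiplicity of the weight $2r$ in
  $V_N^{\otimes2}$ (compare~\cite{Kan}, where the limits also come from
  multiplicities in tensor powers).
  By the Clebsch--Gordan rule, the three-component family of~\cite{HS} is
  \begin{equation*}
    \mathcal{J}_N^{(3)}(q)
    =\frac{1}{q^{\frac N2}-q^{-\frac N2}}\sum_{r\in M+\Z}\mu_N(r)\,b_r,
    \qquad M=\frac{N-1}{2},
  \end{equation*}
  where $\mu_N(r)$ is the multiplicity of $2r$ in $V_N^{\otimes3}$.
  For $|r|\leq M$ it is
  \begin{equation*}
    \mu_N(r)=\sum_{j=-M}^{M}\bigl(N-|r-j|\bigr)=\frac{3N^2+1}{4}-r^2 .
  \end{equation*}
  For $|r|>M$ we have $0\leq\mu_N(r)\leq N^2<4r^2$, so $\mu_N(r)$ differs
  from this polynomial by at most $5r^2$.
  Since $N^2q^N\to0$, we obtain
  \begin{equation*}
    q^{\kappa-\frac N2}\mathcal{J}_N^{(3)}(q)
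    =\sum_{r\in M+\Z}\Bigl(r^2-\frac{3N^2+1}{4}\Bigr)a_r+o(1).
  \end{equation*}
  By~\eqref{triplet}, the sum is
  $\frac{3N^2+1}{4}\Phi_{s,t}^{(n,m)}+\eta\ch_q\mathcal{X}_{n,m}^+$ for
  odd $N$.
  For even $N$, put $r=k+\frac12$ and note that
  $\sum_ka_{k+\frac12}=\Phi_{s,t}^{(s-n,m)}$.
  The sum is then
  $-\frac{3N^2}{4}\Phi_{s,t}^{(s-n,m)}+\eta\ch_q\mathcal{X}_{n,m}^-$.
\end{remark}

\section{Kashaev Invariant of $T_{2s,2t}$}
\label{sec:Kashaev}

We now fix $N$ and $\alpha\in\frac1N\Z$, and let $\tau$ tend to $\alpha$
vertically in~\eqref{key}.
Nothing in this section is needed for Theorem~\ref{thm:tail}.

\subsection{Boundedness of the Character}
The following identity between Gauss sums is stated
in~\cite[Section~4]{HS}. We supply a proof.

\begin{lemma}
  \label{lem:Gauss}
  We have $\sum_{r \bmod N}a_r(\alpha)=0$.
\end{lemma}

\begin{proof}
  Since
  $a_r=q^{\lambda_-^2/4p}\bigl(q^{(sr-n)(tr-m)}-q^{r(pr-\lambda_-)}\bigr)$,
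  it suffices to find a permutation of $\Z/N\Z$ that turns
  $(sr-n)(tr-m)$ into $r(pr-\lambda_-)$.
  By the Chinese remainder theorem we may take $N$ to be a prime power.
  Then $t$ or $s$ is invertible modulo $N$, and we use $r\mapsto r+m/t$
  or $r\mapsto n/s-r$ respectively.
\end{proof}

The next lemma is a weak form of the asymptotic expansion of Lawrence and
Zagier~\cite{LZ}. No value of an $L$-function enters.

\begin{lemma}
  \label{lem:bounded}
  The function $S$ and each of its derivatives remain bounded as
  $\tau\downarrow\alpha$.
\end{lemma}

\begin{proof}
  Let $C$ be a periodic function on $\Z$ with mean zero, and let
  $f(x)=x^j\E^{-ux^2}$ with $j\geq0$.
  We claim that $\sum_{x\geq1}C(x)f(x)$ is bounded as $u\downarrow0$.
  Indeed, $C(x)=C_1(x)-C_1(x-1)$ with $C_1$ again periodic of mean zero,
  so we can sum by parts $j+1$ times.
  The boundary terms involve only $f(1),\dots,f(j+1)$ and are bounded.
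  With $\Delta$ the forward difference, what remains is at most a
  constant times
  \begin{equation*}
    \sum_{x\geq1}\bigl|\Delta^{j+1}f(x)\bigr|
    \leq\int_0^\infty\bigl|f^{(j+1)}(x)\bigr|\,dx ,
  \end{equation*}
  and by scaling this integral does not depend on $u$.

  For signs $\epsilon,\epsilon'$ write $\lambda=\epsilon nt+\epsilon'ms$.
  Then
  $S=\sum_{\epsilon,\epsilon'}\epsilon\epsilon'
  \sum_{r\geq1}r\,q^{(2pr-\lambda)^2/4p}$.
  Putting $x=2pr-\lambda$ we get, up to finitely many terms,
  \begin{equation*}
    2p\,S=\sum_{x\geq1}\bigl(xA(x)+B(x)\bigr)\,q^{\frac{x^2}{4p}},
    \qquad
    A(x)=\sum\epsilon\epsilon',\quad
    B(x)=\sum\epsilon\epsilon'\lambda ,
  \end{equation*}
  where the last two sums run over the signs for which $2p$ divides
  $x+\lambda$.
  On the vertical line through $\alpha$ we have
  $q^{x^2/4p}=e(x)\E^{-ux^2}$, where $u>0$ and
  $e(x)=\E^{2\pi\I\alpha x^2/4p}$ is even with period $2pN$.
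  The function $Be$ has mean zero because it is odd.
  The function $Ae$ has mean zero because its sum over a period is
  $2\sum_{r\bmod N}a_r(\alpha)$, which vanishes by
  Lemma~\ref{lem:Gauss}.
  Each derivative in $\tau$ only inserts a constant times $x^2$, so the
  claim applies.
\end{proof}

\subsection{Characters and the Kashaev Invariant}

\begin{theorem}
  \label{thm:Kashaev}
  For $\alpha\in\frac1N\Z$, the function $P_N$ is regular at
  $\tau=\alpha$, and
  \begin{equation}
    \label{radial}
    \lim_{\tau\downarrow\alpha}\,
    \eta(\tau)\ch_q(\mathcal{X}_{n,m}^+)^{h=0}
    =\frac{P_N(\alpha)}{stN} .
  \end{equation}
  In particular, the Kashaev invariant
  $\langle T_{2s,2t}\rangle_N=J_N(\zeta_N;T_{2s,2t})$ is
  \begin{equation}
    \label{Kashaev}
    \langle T_{2s,2t}\rangle_N
    =-stN\,\zeta_N^{\,st-\frac{s^2+t^2}{4st}}
    \lim_{\tau\downarrow\frac1N}\,
    \eta(\tau)\ch_q(\mathcal{X}_{1,1}^+)^{h=0} .
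  \end{equation}
\end{theorem}

\begin{proof}
  Since $\max(N,|r|)=\frac12(|r+N|+|r-N|)$, a shift of $r$
  turns~\eqref{key} into
  \begin{equation}
    \label{shift}
    (q^N-1)P_N=\sum_{r\in\Z}|r|\,\frac{a_{r+N}+a_{r-N}}{2}-S .
  \end{equation}
  Take $\tau=\alpha+\I\delta/(2\pi N)$ with $\delta\downarrow0$, so that
  $q^N=\E^{-\delta}$.
  Write $S=\sum_xw_x\,q^{x^2/4p}$, where $x$ runs over the numbers
  $2pr-\lambda_\pm$ and $w_x=\pm|r|$.
  Replacing $r$ by $r\pm N$ multiplies $q^{x^2/4p}$ by
  $q^{pN^2\pm Nx}=\E^{-\delta(pN\pm x)}$.
  The sum in~\eqref{shift} is therefore
  \begin{equation*}
    \E^{-pN\delta}\sum_xw_x\cosh(\delta x)\,q^{\frac{x^2}{4p}} .
  \end{equation*}
  Now use
  $\cosh z=1+\frac{z^2}{2}+\frac{z^4}{24}+O(z^6\E^{|z|})$.
  The first term gives $S$.
  The next two give constant multiples of $\delta^2S'$ and
  $\delta^4S''$, which are $O(\delta^2)$ by Lemma~\ref{lem:bounded}.
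  Since $|x|\leq 2pN+x^2/8pN$, the error term contributes at most a
  constant times
  \begin{equation*}
    \delta^6\sum_{x\in\Z}(1+|x|)^7\,\E^{-\frac{\delta x^2}{8pN}}
    =O(\delta^2).
  \end{equation*}
  Thus~\eqref{shift} reads
  \begin{equation*}
    (\E^{-\delta}-1)P_N=(\E^{-pN\delta}-1)S+O(\delta^2),
  \end{equation*}
  and as $S$ is bounded we get $P_N=pN\,S+O(\delta)$.
  The meromorphic function $P_N$ is then bounded on a ray ending at
  $\alpha$, so it has no pole there, and~\eqref{radial} follows.
  For~\eqref{Kashaev}, take $\alpha=1/N$ and $n=m=1$, and
  use~\eqref{Jones} together with $q^{-N/2}=-1$ at $\tau=1/N$.
\end{proof}

Formula~\eqref{Kashaev} is~\cite[Theorem~5.1]{HS}.
In~\cite{HS} the case $\alpha=1/N$ of~\eqref{radial} is obtained by
evaluating $\mathcal{J}_N(\zeta_N)$ with l'H\^opital's rule, regrouping the
result by Bernoulli polynomials, and matching it with the limiting values
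of three Eichler integrals computed in~\cite{HK,Hik}.
The argument above needs none of these values, and it applies at every
$N$-th root of unity.
The idea of using a shift of the summation index to relate a partial theta
series to a finite sum is older; it appears as a difference equation in
Zagier's proof of his strange identity~\cite{Zag}.

\end{document}
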